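\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}

\newcommand{\mso}{\textsc{mso}}
\newcommand{\bag}{\mathsf{bag}}
\newcommand{\adh}{\mathsf{adh}}
\newcommand{\mrg}{\mathsf{mrg}}
\newcommand{\cmp}{\mathsf{cmp}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\price}{\mathsf{price}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{Optimizing the cost of tree decompositions in MSO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boja\'nczyk and Pilipczuk [LMCS, 2022] proved that for every $k$, an \mso{} transduction can turn tree decompositions of width $k$ into tree decompositions of optimum width. We extend this theorem to objectives that are sums over the whole decomposition. Charge $g(b)-h(a)$ for every node with bag size $b$ and adhesion size $a$, where $g,h$ are integer-valued and $2g(a+1)-g(a+2)\le h(a)\le g(a)$. We give an \mso{} transduction \emph{all} of whose outputs have minimum total cost and, subject to that, minimum width. The zero cost gives back the earlier theorem; other costs give minimum fill-in and minimum total table size. Moreover, having minimum cost is an \mso-definable property of decompositions of bounded width, although \mso{} cannot compare unbounded numbers. We also show that, under mild monotonicity and growth assumptions, the inequality characterizes the costs that can be optimized in \mso, and that the theorem fails if the width is minimized first.
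\end{abstract}

\maketitle

\section{Introduction}

Suppose that a graph comes with a tree decomposition of width $k$, and we want to replace this decomposition by the best one possible. When ``best'' refers to the width, this takes linear time for every fixed $k$, by the algorithm of Bodlaender and Kloks~\cite{BK96}. Boja\'nczyk and Pilipczuk showed that the task can even be carried out in monadic second-order logic (\mso).

\begin{thm}[{\cite[Theorem 2.1]{BP22}}]\label{thm:bp}
For each $k$, some \mso{} transduction has an output on every tree decomposition of width at most $k$, and outputs only optimum-width tree decompositions of the underlying graph.
\end{thm}

Their proof rests on a Dealternation Lemma, which allows some optimum-width decomposition to be encoded by a coloring of the given one. The technique has since been carried over to rank decompositions by Korhonen and Soko\l owski~\cite{KS24}, and to hypergraph width measures by Lanzinger, Razgon and Unterberger~\cite{LRU25}. In all these results the objective is a maximum, with boundedly many relevant values.

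Many natural measures of a decomposition are sums instead. Examples are the fill-in, the number of operations in sparse Gaussian elimination, and the total size $\sum_x 2^{|\bag(x)|}$ of the tables of a dynamic program, studied by Bodlaender and Fomin~\cite{BF05}. Minimizing such a sum may require a decomposition of suboptimal width; see e.g.~\cite{DS18}.

For sums, the word ``only'' in Theorem~\ref{thm:bp} becomes the main obstacle. Outputs of suboptimal width are easily discarded, because there are at most $k+1$ widths to compare. To discard an output of suboptimal cost one has to compare two unbounded numbers. An algorithm can do this~\cite{ALS91}, but an \mso{} formula in general cannot. This is why optimality predicates have been studied as an extension of the logic, recently by Gima~\cite{Gima26}.

\head{Our results.}
We show that for tree decompositions no such extension is needed. We consider costs of the form $\sum_x \big(g(|\bag(x)|)-h(|\adh(x)|)\big)$ that do not increase when a bag is split or a redundant bag is removed. All the measures above are of this kind. The main result (Theorem~\ref{thm:main}) gives, for every such integer cost and every $k$, an \mso{} transduction whose every output has minimum cost among all tree decompositions of the graph, and minimum width subject to that. Theorem~\ref{thm:bp} is the case $g=h=0$. We also show that an \mso{} sentence recognizes the minimum-cost decompositions of width at most $k$. One consequence is that on graphs of bounded treewidth, the parity of the minimum fill-in is definable in \mso{} with modular counting (Corollary~\ref{cor:graphs}).

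Two negative results show that the theorem is sharp. Under mild assumptions, every cost that violates our condition is impossible to optimize in \mso{} (Theorem~\ref{thm:necessary}). Further, the order of the two criteria matters: no \mso{} transduction minimizes the fill-in among the decompositions of optimum width (Theorem~\ref{thm:order}). The optimum in the latter problem can be computed by dynamic programming in linear time, so definability is a stronger property than tractability here.

\head{Proof techniques.}
The main new tool is the \emph{Exchange Lemma}. Given a separation of bounded order and two decompositions of bounded width, it finds a decomposition that, up to an additive constant, pays what the first one pays on one side plus what the second one pays on the other side. Its proof cuts the graph into well-linked parts, as in~\cite{RS91,Kor24}, and uncrosses minimum cuts in the spirit of Gomory and Hu~\cite{GH61}. It follows that an optimal decomposition is nearly optimal on every subtree of the input. The \emph{Selection Lemma} then shows that any optimization problem with this property has \mso-definable optima. The idea of keeping only bounded differences between partial solutions is known from finite integer index~\cite{BvA01,BFLPST16}; in our setting the partial solutions that may be compared depend on the rest of the graph.

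Two supporting lemmas make an optimal decomposition available to a transduction. The \emph{Width Lemma} bounds its width, using the splitting operation of Thomas~\cite{Tho90} and of Bellenbaum and Diestel~\cite{BD02} (see also~\cite{Kor21}). The \emph{Conflict Lemma} is a cost-preserving version of the lemma of that name in~\cite{BP22}. Reduced decompositions, the swapping of monochromatic segments, and the encoding by stains are all adapted from that paper.

\section{Preliminaries and statement of the main result}\label{sec:prelim}

\head{Graphs and tree decompositions.}
Graphs are finite, simple and nonempty. We write $N(Y)$ and $N[Y]$ for the open and the closed neighborhood of a vertex set $Y$. Forests are rooted and unordered, and a node counts as its own ancestor and descendant. Two nodes are \emph{comparable} if one is an ancestor of the other.

As in~\cite{BP22}, a \emph{tree decomposition} of $G$ is a forest with a nonempty set $\bag(x)\subseteq V(G)$ at each node $x$, such that every edge lies in a bag and the nodes containing any given vertex form a nonempty subtree. Its \emph{width} is the largest bag size minus one. The \emph{adhesion} $\adh(x)$ is the intersection of $\bag(x)$ with the bag of the parent, and is empty at a root. The \emph{margin} is $\mrg(x)=\bag(x)\setminus\adh(x)$, and the \emph{component} $\cmp(x)$ is the union of the margins of the descendants of $x$. A subscript indicates the decomposition when necessary. Each vertex lies in the margin of exactly one node, its \emph{home}. Adjacent vertices have comparable homes, and $N(\cmp(x))\subseteq\adh(x)$.

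\head{MSO transductions.}
A tree decomposition is represented by a structure whose elements are the vertices, edges and nodes, with the incidence, parent and bag relations. An \emph{\mso{} transduction} colors its input nondeterministically with a fixed number of colors, tests an \mso{} sentence, and defines the output by \mso{} formulas in a fixed number of copies of the colored input. Transductions that output tree decompositions are understood to leave the underlying graph in place. We use two standard facts~\cite{CE12}. Transductions are closed under composition. By the \emph{Backwards Translation Theorem}, the inputs having an output that satisfies a given \mso{} sentence form an \mso-definable class; the same holds for \mso{} with modular counting.

\head{Costs.}
A \emph{cost} is a pair of functions $g,h\colon\Nat\to\mathbb Z$. For a tree decomposition $s$ we put
\[
\cost(s)=\sum_{x}\big(g(|\bag(x)|)-h(|\adh(x)|)\big).
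\]
This number does not change when a tree of $s$ is rerooted. The cost is \emph{admissible} if
\begin{equation}\label{eq:adm}
2g(a+1)-g(a+2)\ \le\ h(a)\ \le\ g(a)\qquad\text{for all }a\in\Nat .
\end{equation}
The left inequality says that it does no harm to split a bag of size $a+2$ into two bags of size $a+1$. The right one says the same about removing a bag contained in a neighboring bag. Here are some admissible costs.
\begin{itemize}
\item If $g(a)=h(a)=\binom a2$, then $\cost(s)$ is the number of edges of the chordal graph obtained by turning all bags into cliques. Minimizing it is the \emph{minimum fill-in} problem.
\item More generally, let $g(a)=h(a)=\sum_{i<a}f(i)$ for any nondecreasing $f\colon\Nat\to\mathbb Z$. This charges $f(i)$ for eliminating a vertex of current degree $i$.
\item If $h=0$ and $g(a+1)\ge 2g(a)\ge0$ for all $a$, we get the treecost of~\cite{BF05} for what is called there a \emph{fast} function.
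\end{itemize}
For an admissible cost, $\opt(G)$ denotes the minimum cost of a tree decomposition of $G$, with no restriction on the width.

\head{The main result.}
We can now state the theorem.

\begin{thm}\label{thm:main}
Fix an admissible cost and $k\in\Nat$. There is an \mso{} transduction that, on a tree decomposition $t$ of a graph $G$, behaves as follows:
\begin{itemize}
\item it has an output whenever the width of $t$ is at most $k$;
\item each output is a tree decomposition of $G$ of cost $\opt(G)$, and has minimum width among the tree decompositions of this cost.
\end{itemize}
Moreover, there is an \mso{} sentence that holds in $t$ if and only if $t$ has width at most $k$ and $\cost(t)=\opt(G)$.
\end{thm}

As with Theorem~\ref{thm:bp}, the input decomposition can be dispensed with.

\begin{cor}\label{cor:graphs}
Fix an admissible cost and $k\in\Nat$. There is an \mso{} transduction that has an output on every graph of treewidth at most $k$, and whose outputs are as in Theorem~\ref{thm:main}. For all $p\ge1$ and $r$, the class of graphs of treewidth at most $k$ with $\opt(G)\equiv r\pmod p$ is definable in \mso{} with modular counting.
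\end{cor}

\begin{proof}
By~\cite[Theorem 2.4]{BP16}, an \mso{} transduction produces, for each graph of treewidth at most $k$, tree decompositions of it of width bounded in terms of $k$. Compose it with Theorem~\ref{thm:main}. The outputs have bounded width (Lemma~\ref{lem:width} below), so their cost modulo $p$ is expressible with modular counting. Since treewidth at most $k$ is \mso-definable, backwards translation gives the second statement.
\end{proof}

For the converse, call a cost \emph{proper} if $h\le g$, the value $g(a+m)-h(a)$ is nondecreasing in $a$ for every $m\ge1$, and $g(b)/b\to\infty$.

\begin{thm}\label{thm:necessary}
Suppose a cost is proper but not admissible. Then there is $k$ such that no \mso{} transduction has a minimum-cost decomposition among its outputs on every input of width at most $k$.
\end{thm}

So a proper cost can be optimized in \mso{} for all $k$ exactly when it satisfies~\eqref{eq:adm}. For instance, $\sum_x2^{|\bag(x)|}$ can be optimized and $\sum_x|\bag(x)|^3$ cannot.

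\begin{thm}\label{thm:order}
No \mso{} transduction has an output on every tree decomposition of width at most $10$ and outputs only decompositions that have optimum width and, subject to that, minimum fill-in.
\end{thm}

\head{Structure of the paper.}
Section~\ref{sec:exchange} states the three combinatorial lemmas. Section~\ref{sec:selection} proves the Selection Lemma, and Section~\ref{sec:construction} derives Theorem~\ref{thm:main}. The negative results are in Section~\ref{sec:negative}. The combinatorial lemmas are proved in Sections~\ref{sec:exchange-proof} and~\ref{sec:support}, and Section~\ref{sec:conclusions} lists what remains open.

\section{Exchange}\label{sec:exchange}

\head{Local costs.}
Fix an admissible cost. Put
\[
c(a,m)=g(a+m)-h(a)\quad\text{for }m\ge1,\qquad c(a,0)=0 .
\]
Adding $a\mapsto\theta a$ to both $g$ and $h$ preserves~\eqref{eq:adm} and adds $\theta|V(G)|$ to the cost of every decomposition of $G$. We therefore assume that $c(0,1)\ge0$. With $\Delta(a)=g(a+1)-g(a)$, condition~\eqref{eq:adm} gives
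\begin{equation}\label{eq:chain}
0\le c(0,1)\le\Delta(1)\le c(1,1)\le\Delta(2)\le c(2,1)\le\cdots,
\end{equation}
while for $m\ge 1$ we have
\begin{equation}\label{eq:expand}
c(a,m)=c(a,1)+\Delta(a+1)+\dots+\Delta(a+m-1).
\end{equation}
Comparing such sums term by term, we see that $c$ is nonnegative, \emph{monotone} in both arguments, and \emph{superadditive}: $c(a,m)+c(a,m')\le c(a,m+m')$.

For a decomposition $s$ of $G$ and $Y\subseteq V(G)$, define the \emph{local cost}
\[
\cost_s(Y)=\sum_x c\big(|\adh(x)|,\,|\mrg(x)\cap Y|\big).
\]
It is monotone in $Y$, and $\cost_s(Y)+\cost_s(Y')\le\cost_s(Y\cup Y')$ for disjoint $Y,Y'$. A node with an empty margin can be deleted, its children being passed to its parent or made roots. This changes no other adhesion or margin. Hence
\begin{equation}\label{eq:opt}
\opt(G)\le\cost_s(V(G))\le\cost(s).
\end{equation}
For the same reason, the first inequality remains true if we allow empty bags in $s$, which we do in intermediate constructions.

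\head{Block forests.}
A \emph{block forest} of $G$ is a forest whose nodes, called \emph{blocks}, are the parts of a partition of $V(G)$, such that adjacent vertices lie in comparable blocks. Elimination forests are the case of singleton blocks. Let $D_x$ be the union of the descendants of a block $x$. Every vertex of $N(D_x)$ lies in a strict ancestor of $x$. Consequently, the bags $x\cup N(D_x)$ form a tree decomposition with margins $x$, components $D_x$ and adhesions $N(D_x)$. We say that it is \emph{induced} by the block forest.

\head{The Exchange Lemma.}
The following statement is the core of the paper.

\begin{lem}[Exchange Lemma]\label{lem:exchange}
For every admissible cost and all $k,w\in\Nat$ there is a constant $C$ with the following property. Let $(U,X,W)$ be a partition of $V(G)$ with $|X|\le k+1$ and no edge between $U$ and $W$. Then all tree decompositions $s,s'$ of $G$ of width at most $w$ satisfy
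\[
\opt(G)\le\cost_s(U)+\cost_{s'}(W)+C .
\]
\end{lem}

One cannot prove this by adding $X$ to all bags and gluing, because that may increase the cost of unboundedly many nodes. The decomposition that we construct need not have $X$ in any bag, and its width may exceed $w$.

\head{Two supporting lemmas.}
The first one says that optimal decompositions can be found among those of bounded width.

\begin{lem}[Width Lemma]\label{lem:width}
For every admissible cost and $k\in\Nat$ there is $w$ such that every graph $G$ of treewidth at most $k$ has a tree decomposition of cost $\opt(G)$ and width at most $w$.
\end{lem}

For the second one, let $t$ be a decomposition of $G$ whose forest is a tree, and let $\phi(v)$ be the home of $v$ in $t$. Consider a block forest of $G$ with one vertex of each block chosen as its \emph{leader}. For a block $x$, let $Q_x$ consist of the vertices of $x$ and the leaders of the children of $x$. The \emph{stain} of $x$ is the smallest subtree of $t$ containing $\phi(Q_x)$.

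\begin{lem}[Conflict Lemma]\label{lem:conflict}
For all $k,w\in\Nat$ there is $d\ge2$ such that the following holds for every admissible cost. Let $t$ be as above, of width at most $k$, and let $s_0$ be a decomposition of $G$ of width at most $w$. Then there is a block forest with leaders such that every node of $t$ lies in at most $d$ stains, and the induced decomposition has neither larger cost nor larger width than $s_0$.
\end{lem}

We postpone the three proofs and first show how the lemmas are used.

\section{Selecting cheapest colorings}\label{sec:selection}

This section is about trees only. Fix finite alphabets $\Sigma,\Gamma$, a weight function $\omega\colon\Gamma\to\Nat$, and an \mso{} sentence $\varphi$ over trees labelled by $\Sigma\times\Gamma$. A \emph{coloring} of a $\Sigma$-labelled tree $T$ is a map $\lambda$ from its nodes to $\Gamma$. It is \emph{valid} if $(T,\lambda)\models\varphi$, and \emph{cheapest} if it is valid and has minimum total weight among the valid colorings. Let $T_z$ be the subtree at a node $z$, and let $\omega_z(\lambda)$ be the weight of $\lambda$ on $T_z$. We call $T$ \emph{$C$-stable} if
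\[
\sum_{y\in J}\omega_y(\lambda)\le\sum_{y\in J}\omega_y(\mu)+C
\]
whenever $\lambda$ is cheapest, $\mu$ is valid, and $J$ is a set of children of one node.

\begin{lem}[Selection Lemma]\label{lem:selection}
For every $C\in\Nat$ there is an \mso{} sentence $\psi$ such that for every $C$-stable $T$, we have $(T,\lambda)\models\psi$ if and only if $\lambda$ is cheapest.
\end{lem}

\begin{proof}
The sentence $\psi$ will imply $\varphi$, so we may assume that $T$ has a valid coloring. The \emph{type} of a colored tree is its \mso{} theory up to the quantifier rank of $\varphi$, with the root as a constant. There are finitely many types, and each is \mso-definable. Replacing a subtree by one of the same type does not change the type of a tree. Write $q_z(\mu)$ for the type of $T_z$ colored by $\mu$.

We define, bottom-up, a partial function $\val_z$ from types to $\Nat$ for each node $z$. Below, $y$ ranges over the children of $z$. A \emph{candidate at $z$} is a valid coloring $\mu$ of the whole tree $T$ such that all values $\val_y(q_y(\mu))$ are defined. Its \emph{score} is $\omega(\mu(z))+\sum_y\val_y(q_y(\mu))$. A candidate $\mu$ is \emph{good} if
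\begin{equation}\label{eq:good}
\sum_y\max\big\{0,\ \val_y(q_y(\mu))-\val_y(q_y(\nu))\big\}\le C\qquad\text{for every candidate $\nu$ at $z$.}
\end{equation}
Let $\val_z(q)$ be the least score of a good candidate $\mu$ with $q_z(\mu)=q$, if there is one. We prove the following by induction.
\begin{enumerate}
\item[(A)] If $\val_z(q)$ is defined, then some coloring of $T_z$ has type $q$ and weight $\val_z(q)$.
\item[(B)] Every cheapest $\lambda$ is a good candidate at $z$, with score $\omega_z(\lambda)=\val_z(q_z(\lambda))$.
\end{enumerate}
Given a candidate $\nu$, recolor each $T_y$ by the coloring that (A) provides for the type $q_y(\nu)$. The result $\nu'$ is valid and satisfies $q_z(\nu')=q_z(\nu)$ and $\omega_y(\nu')=\val_y(q_y(\nu))$. This gives (A) at $z$. Now let $\lambda$ be cheapest. By (B) for the children, it is a candidate of score $\omega_z(\lambda)$. To check~\eqref{eq:good} against $\nu$, apply stability to $\lambda$, $\nu'$ and the set of those $y$ whose summand is positive. Thus $\lambda$ is good, and $\val_z(q_z(\lambda))\le\omega_z(\lambda)$. If this inequality were strict, then by (A) we could recolor $T_z$ and obtain a valid coloring lighter than $\lambda$. This proves (B).

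Let $\sigma_z=\val_z-\min\val_z$. By~\eqref{eq:good}, the scores of two good candidates differ by at most $C+\max\omega$. So $\sigma_z$ belongs to a fixed finite set, and the family $(\sigma_z)_z$ can be represented by boundedly many sets of nodes.

We claim that this family is \mso-definable. Candidates can be quantified over. Condition~\eqref{eq:good} is unchanged if $\val_y$ is replaced by $\sigma_y$, and it then compares a sum of bounded nonnegative integers with a constant, which is expressible. If $\mu$ and $\nu$ are both good, then $\sigma_y(q_y(\mu))\ne\sigma_y(q_y(\nu))$ for at most $2C$ children $y$, so the difference of their scores is expressible too. Hence an \mso{} formula can say that at every node $z$, the function $\sigma_z$ is the one determined by the functions at the children. Exactly one family satisfies this formula.

The sentence $\psi$ says that $\lambda$ is valid and that:
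\begin{enumerate}
\item[(i)] at every node $z$, it is a good candidate whose score is least among the good candidates $\mu$ with $q_z(\mu)=q_z(\lambda)$;
\item[(ii)] $\sigma_r(q_r(\lambda))=0$, where $r$ is the root.
\end{enumerate}
By (A), every value of $\val_r$ is the weight of a valid coloring. Together with (B), this shows that $\min\val_r$ is the weight of a cheapest coloring, and that cheapest colorings satisfy (i) and (ii). Conversely, (i) implies by induction that $\omega_z(\lambda)=\val_z(q_z(\lambda))$ for all $z$, and then (ii) implies that $\lambda$ is cheapest.
\end{proof}

\section{Constructing the transduction}\label{sec:construction}

Fix an admissible cost and $k$. Take $w\ge k$ from the Width Lemma, then $d$ from the Conflict Lemma and $C$ from the Exchange Lemma. Put $c_{\max}=c(w+1,w+1)$. Let $t$ be a decomposition of $G$ of width at most $k$. We may assume that $t$ is a tree, since a transduction can pick one root and attach the other roots to it. As before, $\phi(v)$ is the home of $v$ in $t$.

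\head{Codes.}
Call the numbers $1,\dots,d$ \emph{tags}. A \emph{code} specifies:
\begin{itemize}
\item a tag for each vertex of $G$, and a set of tags for each edge of $t$;
\item a set of vertices called leaders, and for each of them a \emph{parent tag}, which is a tag or $\bot$, and a \emph{weight} in $\{0,\dots,c_{\max}\}$.
\end{itemize}
An \emph{$i$-territory} is a connected component of the spanning subgraph of $t$ formed by the edges carrying tag $i$. The vertices with tag $i$ whose homes lie in a given $i$-territory form the \emph{block} of this territory, provided there are any. The code is \emph{valid} if the following conditions hold.
\begin{itemize}
\item Each block contains exactly one leader $v$. If the parent tag of $v$ is $i\neq\bot$, then the $i$-territory containing $\phi(v)$ has a block, which is declared the parent of the block of $v$.
\item This defines a block forest, and the induced decomposition $s$ has width at most $w$. We say that the code \emph{describes} $s$.
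\item The weight of the leader of each block $x$ is $c(|\adh_s(x)|,|x|)$.
\end{itemize}
Validity is expressible in \mso, and the total weight of a valid code is the cost of the decomposition it describes.

\begin{lem}\label{lem:codes}
Cheapest valid codes describe decompositions of cost $\opt(G)$. One of them describes a decomposition whose width is minimum among all decompositions of cost $\opt(G)$.
\end{lem}

\begin{proof}
Let $s_0$ have cost $\opt(G)$ and minimum width subject to that. Its width is at most $w$, so the Conflict Lemma applies to it. Go through the resulting stains in the order of increasing depth of their top nodes. Every earlier stain that meets the current one contains its top node. Hence we can greedily assign tags so that stains with equal tags are disjoint. Give the tag of each stain to its edges and to the vertices of its block, and set the parent tags and weights accordingly. Every stain becomes a territory, and we obtain a valid code describing a decomposition with the same cost and width as $s_0$.
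\end{proof}

To apply the Selection Lemma, we pass to labelled trees in the usual way. Guess an assignment of $k+1$ \emph{slots} to the vertices that is injective on each bag. Label each node by the graph induced on its bag, with vertices named by their slots and with the adhesion marked. Call this labelled tree $T$. It is \mso-definable in $t$ with the slots. Conversely, $t$ and $G$ are obtained from $T$ by an \mso{} transduction that represents each vertex by its home and its slot. Store the data that a code assigns to a vertex $v$ at $\phi(v)$, and the data for an edge of $t$ at its lower end. Codes thus become colorings of $T$ over a fixed alphabet, with \mso-definable validity. The weight of a color is the total weight of the leaders stored in it.

\begin{lem}\label{lem:stable}
The tree $T$ is $(C+2dc_{\max})$-stable.
\end{lem}

\begin{proof}
Let $\lambda$ be a cheapest code, describing $s$, and let $\mu$ be a valid code, describing $s'$. Let $J$ be a set of children of a node $z$. Put
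\[
U=\bigcup_{y\in J}\cmp_t(y),\qquad X=\bag_t(z),\qquad W=V(G)\setminus(U\cup X).
\]
By Lemma~\ref{lem:codes} and the Exchange Lemma,
\[
\cost_s(U)+\cost_s(W)\le\cost(s)=\opt(G)\le\cost_{s'}(U)+\cost_s(W)+C,
\]
so $\cost_s(U)\le\cost_{s'}(U)+C$.

The sum $\sum_{y\in J}\omega_y(\lambda)$ is the total weight of the leaders in $U$. A block contributes the same amount to this sum and to $\cost_s(U)$, unless it has vertices both inside and outside $U$. In that case its territory contains $z$, so there are at most $d$ such blocks. The two quantities therefore differ by at most $dc_{\max}$. The same holds for $\mu$ and $s'$, and the lemma follows.
\end{proof}

\head{Proving the main result.}
By Lemmas~\ref{lem:selection} and~\ref{lem:stable}, being a cheapest code is expressible in \mso.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The transduction checks that $t$ has width at most $k$, turns it into a tree, and guesses slots and a code. It checks that the code is cheapest and that no cheapest code describes a decomposition of smaller width. The last test is expressible because only the widths $0,\dots,w$ occur. It then outputs the described decomposition, using second copies of the leaders as nodes. Both required properties follow from Lemma~\ref{lem:codes}.

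For the last statement, let $t$ have width at most $k$. Delete the nodes with empty margins, and let $t'$ be the decomposition induced by the block forest of the remaining margins. No summand of the cost increases, so $\cost(t')=\cost(t)$ holds if and only if every summand stays the same, the deleted ones being zero. This is an \mso{} condition, and it is necessary for $\cost(t)=\opt(G)$. As $t'$ is obtained from $t$ by a transduction, it remains to express that $\cost(t')=\opt(G)$ over $t'$. Consider codes over $t'$, turned into a tree as above. In the block forest of $t'$, the stain of each block consists of its node and the original children of that node. Every node lies in at most two stains, so some valid code describes $t'$. Hence $\cost(t')=\opt(G)$ if and only if some cheapest code describes $t'$, which is expressible in \mso.
\end{proof}

\section{Objectives that cannot be optimized in MSO}\label{sec:negative}

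\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Define $c$ as in Section~\ref{sec:exchange}. Since the cost is proper, $c(a,m)\ge c(0,m)$ and $c(0,m)/m\to\infty$. After adding a linear function to $g$ and $h$, we may assume that $c\ge0$. As~\eqref{eq:adm} fails and $h\le g$, there is $k$ with $c(k,2)<2c(k,1)$.

Let $G$ consist of a clique $K$ of size $k$ and vertices $v_1,\dots,v_n$, each with neighborhood $K$. Let $t$ have a root with bag $K\cup\{v_1\}$ and leaves with bags $K\cup\{v_i\}$ for $i\ge2$. Its width is $k$ and its cost is $\Oh(n)$. Suppose a fixed transduction outputs a minimum-cost decomposition $s$ on $t$. Classify the vertices $v_i$, $i\ge2$, by the colors guessed for $v_i$, its leaf and its $k$ edges. Some class $I$ has size $\Omega(n)$. Transposing two vertices of $I$, while fixing all other vertices, extends to an automorphism of the colored input, and hence to an automorphism of $s$. Deleting all nodes of $s$ with empty margins preserves these automorphisms and does not increase the cost, so assume there are no such nodes.

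Suppose a margin contains some $u\in I$ and another vertex $v$. The transpositions that fix $v$ fix this margin, so it contains all of $I$. Then $\cost(s)\ge c(0,|I|)$, which exceeds $\cost(t)$ for large $n$. Thus every vertex of $I$ forms a margin by itself. The transposition of $u,u'\in I$ swaps their homes and fixes all other nodes. These homes are therefore leaves, and they have a common parent or are both roots. Their adhesions contain $K$, so together they cost at least $2c(k,1)$. Replacing them by one leaf with bag $K\cup\{u,u'\}$, of cost $c(k,2)$, gives a cheaper decomposition. This is a contradiction.
\end{proof}

For the second result we recall some facts on elimination orderings~\cite{RTL76}. Given an ordering of $V(G)$, let $C_v$ be the connected component containing $v$ in the subgraph induced by $v$ and the earlier vertices, and let $e(v)=|N(C_v)|$. Joining each $v$ to all of $N(C_v)$ gives the \emph{fill graph}. It is a chordal supergraph of $G$ with $\sum_ve(v)$ edges and clique number $1+\max_ve(v)$. For every clique $K$ of $G$, every chordal supergraph of $G$ contains the fill graph of an ordering that ends with $K$.

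\begin{proof}[Proof of Theorem~\ref{thm:order}]
For $p,q\ge3$, place on a circle the vertices
\[
l_p,\dots,l_1,\ z_1,\ z_2,\ r_1,\dots,r_q,
\]
from left to right, followed by a set $K$ of seven vertices. The graph $G_{p,q}$ joins all pairs at cyclic distance at most $3$, except for $l_1r_1$, and all pairs in $K$. Let $L=\{l_1,\dots,l_p\}$ and $R=\{r_1,\dots,r_q\}$. In the ordering $r_1,\dots,r_q,z_2,z_1,l_1,\dots,l_p,K$, we have $e(v)=5$ on $R$ and $e(v)=6$ on the other vertices outside $K$. So the treewidth is $6$. A symmetric ordering has $e(v)=5$ on $L$ instead.

Take any ordering that ends with $K$ and has $e(v)\le6$ for all $v$. Let $v\notin K$. The three vertices to the left of the leftmost vertex of $C_v$ and the three to the right of its rightmost vertex are distinct. All six lie in $N(C_v)$, except that one may be missing if $r_1\in C_v\subseteq R$ or $l_1\in C_v\subseteq L$. Hence $e(v)\ge5$. Moreover, if $e(v)=5$, then one of the following holds:
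\begin{itemize}
\item $v\in R$, and $r_1$ comes before $z_1,z_2$ and not after $v$;
\item $v\in L$, and $l_1$ comes before $z_1,z_2$ and not after $v$.
\end{itemize}
These cases cannot both occur in one ordering. Indeed, for the earlier vertex $z$ among $z_1,z_2$, the set $C_z$ would contain $l_1$ and $r_1$. It would have six neighbors as above, and the later of $z_1,z_2$ as a seventh. So the vertices outside $K$ with $e(v)=5$ lie all in $L$ or all in $R$.

Now take a decomposition of width $6$ with minimum fill-in subject to that, and let $H$ be its chordal graph. By minimality, $H$ is the fill graph of an ordering as above. If $q>p$, then $e(v)=5$ on all of $R$. So $r_1$ comes before all its neighbors in $G_{p,q}$, and has degree $5$ in $H$. If $p>q$, then $e(v)=5$ on all of $L$. So $e(r_1)=6$, and $r_1$ has degree at least $6$ in $H$.

The graph $G_{p,q}$ has a path decomposition of width $10$, whose bags consist of $K$ and four consecutive vertices. This decomposition, with $r_1$ marked, is produced from the word $a^pb^q$ by an \mso{} transduction. Suppose the transduction from the statement exists. By backwards translation, the words $a^pb^q$ for which some output gives $r_1$ degree $5$ form an \mso-definable, hence regular, language. It contains all such words with $q>p\ge3$ and none with $p>q\ge3$, which contradicts the pumping lemma.
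\end{proof}

By the Conflict Lemma, the problem in Theorem~\ref{thm:order} always has a solution described by a valid code. Its optimum can therefore be computed in linear time for fixed $k$, by minimizing a weight over an \mso-definable family of colorings~\cite{ALS91}. What fails under a width constraint is the Exchange Lemma: saving on both $L$ and $R$ requires a bag of size $8$.

\section{Proof of the Exchange Lemma}\label{sec:exchange-proof}

Throughout this section, $\Oh(1)$ stands for a quantity bounded in terms of $k$, $w$ and the cost. We cut the graph into $\Oh(1)$ parts, and on each part we keep the cuts made by $s$ or by $s'$. Each of these cuts is extended to the whole graph as cheaply as possible. The extensions turn out not to cross, so they form a single decomposition.

\subsection{Well-linked parts and extensions}

Let $\Omega$ consist of the edges of $G$ and the singletons $\{v\}$ for $v\in V(G)$. Let $\Omega_v$ be the set of elements of $\Omega$ that contain $v$. A set $S\subseteq\Omega$ \emph{splits} $P\subseteq\Omega$ if $P$ meets both $S$ and $\Omega\setminus S$. Let $\delta(S)$ be the number of vertices $v$ such that $S$ splits $\Omega_v$. This function is symmetric and submodular:
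\[
\delta(S)=\delta(\Omega\setminus S),\qquad \delta(S\cap S')+\delta(S\cup S')\le\delta(S)+\delta(S').
\]
Sets $S,S'$ \emph{cross} if $S\cap S'$, $S\setminus S'$, $S'\setminus S$ and $\Omega\setminus(S\cup S')$ are all nonempty.

Call $P\subseteq\Omega$ \emph{well-linked} if it cannot be partitioned into two sets on both of which $\delta$ is smaller than $\delta(P)$. Start with the set of elements that meet $U$ and with its complement. Both have $\delta\le|X|\le k+1$. As long as some set is not well-linked, replace it by the two sets that witness this. The recursion has depth at most $k+1$. We obtain a partition of $\Omega$ into nonempty well-linked \emph{parts} $P_1,\dots,P_r$, with $r\le2^{k+2}$ and $\delta(P_i)\le k+1$.

Let $Z$ consist of $X$ and all vertices $v$ such that some part splits $\Omega_v$. Then $|Z|=\Oh(1)$. The remaining vertices are partitioned into the sets
\[
V_i=\{v\notin Z:\Omega_v\subseteq P_i\}.
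\]
Each $V_i$ is contained in $U$ or in $W$; put $s_i=s$ or $s_i=s'$ accordingly. Since local costs are monotone and superadditive, it suffices to prove that
\begin{equation}\label{eq:goal}
\opt(G)\le\sum_{i=1}^r\cost_{s_i}(V_i)+\Oh(1).
\end{equation}
For $Y\subseteq P_i$, let
\[
\kappa_i(Y)=\min\{\delta(S): S\subseteq\Omega,\ S\cap P_i=Y\}.
\]
Note that $\kappa_i(Y)=\kappa_i(P_i\setminus Y)$ and $\kappa_i(P_i)=0$.

\begin{clm}\label{cl:extension}
To each nonempty proper subset $Y$ of each part $P_i$ one can assign an \emph{extension} $\widehat Y\subseteq\Omega$ so that:
\begin{enumerate}
\item[(a)] $\widehat Y\cap P_i=Y$, the set $\widehat Y$ splits no other part, and $\delta(\widehat Y)=\kappa_i(Y)$;
\item[(b)] the extension of $P_i\setminus Y$ is $\Omega\setminus\widehat Y$;
\item[(c)] if $Y\subseteq Y'$, then $\widehat Y\subseteq\widehat{Y'}$;
\item[(d)] extensions of subsets of different parts do not cross.
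\end{enumerate}
\end{clm}

\begin{proof}
Say that $S$ \emph{fits} $Y$ if $S\cap P_i=Y$ and $S$ splits no other part. We first check that $\kappa_i(Y)$ is attained by such a set. Suppose $S$ splits a part $P\ne P_i$. As $P$ is well-linked, $\delta(P\cap S)\ge\delta(P)$ or $\delta(P\setminus S)\ge\delta(P)$. In the first case, submodularity gives $\delta(S\cup P)\le\delta(S)$. In the second, the same argument for the complement gives $\delta(S\setminus P)\le\delta(S)$. So the other parts can be made unsplit one by one.

Let $\pi(S)=|S|\cdot|\Omega\setminus S|$. Choose $\widehat Y$ among the sets that fit $Y$ so as to minimize $\delta$, and then $\pi$. This gives (a). Both functions are symmetric, so the choices can be made to satisfy (b).

Let $S=\widehat Y$ and $S'=\widehat{Y'}$, and suppose that one of $S\cap S'$, $S\cup S'$ fits $Y$ and the other fits $Y'$. By submodularity both of them minimize $\delta$, so $\pi(S\cap S')+\pi(S\cup S')\ge\pi(S)+\pi(S')$. On the other hand,
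\[
\pi(S)+\pi(S')-\pi(S\cap S')-\pi(S\cup S')=2\,|S\setminus S'|\cdot|S'\setminus S| .
\]
Hence $S\subseteq S'$ or $S'\subseteq S$.

If $Y\subsetneq Y'$, then $S\cap S'$ fits $Y$ and $S\cup S'$ fits $Y'$. Since $S'\not\subseteq S$, we get (c). For (d), let $Y\subseteq P_i$ and $Y'\subseteq P_j$ with $i\ne j$. Crossing is invariant under complementation, so by (a) and (b) we may assume that $P_j\subseteq S$ and $P_i\cap S'=\emptyset$. Then $S\cup S'$ fits $Y$ and $S\cap S'$ fits $Y'$, so $S$ and $S'$ do not cross.
\end{proof}

\subsection{Schemes}

A family of sets is \emph{laminar} if any two members are disjoint or comparable by inclusion. A \emph{scheme} on $P_i$ is a laminar family $\Kk$ of nonempty subsets of $P_i$ with $P_i\in\Kk$. The \emph{home} of $v\in V_i$ in $\Kk$ is the smallest member containing $\Omega_v$. Let $m_\Kk(Y)$ be the number of vertices of $V_i$ with home $Y$, and put
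\[
\price(\Kk)=\sum_{Y\in\Kk}c\big(\kappa_i(Y),m_\Kk(Y)\big).
\]

\begin{clm}\label{cl:scheme}
There is a scheme $\Kk_i$ on $P_i$ with $\price(\Kk_i)\le\cost_{s_i}(V_i)$ such that $\kappa_i(Y)+m_{\Kk_i}(Y)\le w+1$ for all members $Y$, and $m_{\Kk_i}(Y)\ge1$ for all members $Y\ne P_i$.
\end{clm}

\begin{proof}
For each node $x$ of $s_i$ whose margin meets $V_i$, let $S_x$ be the set of elements of $\Omega$ that meet $\cmp(x)$, and let $Y_x=S_x\cap P_i$. Incomparable nodes have disjoint and nonadjacent components, so the sets $Y_x$ together with $P_i$ form a scheme. For $v\in V_i$, we have $\Omega_v\subseteq Y_x$ if and only if $v\in\cmp(x)$, because $\{v\}\in\Omega_v$. Hence the sets $Y_x$ are distinct, and $Y_x$ is the home of exactly the vertices of $\mrg(x)\cap V_i$. Finally, $\kappa_i(Y_x)\le\delta(S_x)=|N(\cmp(x))|\le|\adh(x)|$.
\end{proof}

The schemes may disagree about the position of the root, so we reroot them. Fix any $e_0\in\Omega$. Call $Y\in\Kk_i\setminus\{P_i\}$ \emph{reversed} if $e_0\in\widehat Y$. Let $\Kk_i'$ be obtained from $\Kk_i$ by replacing every reversed $Y$ with $P_i\setminus Y$. There may be unboundedly many reversed sets, but the change in price telescopes.

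\begin{clm}\label{cl:reroot}
The family $\Kk'_i$ is a scheme, and $\price(\Kk'_i)\le\price(\Kk_i)+\Oh(1)$. Each member $Y$ satisfies $\kappa_i(Y)\le w+1$ and $m_{\Kk'_i}(Y)\le w+1$.
\end{clm}

\begin{proof}
By (b) and (c), disjoint subsets of $P_i$ have disjoint extensions. So the reversed sets form a chain $Y_1\supsetneq\dots\supsetneq Y_n$. Put $Y_0=P_i$, $Y_{n+1}=\emptyset$ and $Y'_j=P_i\setminus Y_{j+1}$. Then $\Kk'_i$ arises by replacing $Y_0,\dots,Y_n$ with $Y'_0\subsetneq\dots\subsetneq Y'_n=P_i$. Call the other members of $\Kk_i$ \emph{side sets}. By (c), a side set contains no reversed set, so for each $j$ it lies inside $Y_j$ or is disjoint from it. Therefore $\Kk'_i$ is a scheme, and a vertex whose home is a side set keeps its home.

For any other $v\in V_i$, no side set contains $\Omega_v$. Let $I_v$ be the smallest interval containing all $j$ such that $\Omega_v$ meets $Y_j\setminus Y_{j+1}$. The old home of $v$ is $Y_{\min I_v}$, and the new one is $Y'_{\max I_v}$. Let $m_j$ and $m'_j$ count these vertices with $\min I_v=j$ and with $\max I_v=j$, respectively. Put $a_j=\kappa_i(Y_j)$. Then
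\begin{equation}\label{eq:difference}
\price(\Kk'_i)-\price(\Kk_i)=\sum_{j=0}^n\big(c(a_{j+1},m'_j)-c(a_j,m_j)\big).
\end{equation}
This remains correct if some $Y'_j$ coincides with a side set, since then $m'_j=0$.

Let $\alpha_j$ be the number of $v\in V_i$ such that $Y_j$ splits $\Omega_v$; these are the vertices with $j-1,j\in I_v$. Counting the vertices with $j\in I_v$ in two ways gives
\begin{equation}\label{eq:twoways}
\alpha_j+m_j=\alpha_{j+1}+m'_j .
\end{equation}
In particular $m'_j\le\alpha_j+m_j\le a_j+m_j\le w+1$, and the last assertion of the claim follows.

Consider a set $S$ with $S\cap P_i=Y_j$. The vertices of $V_i$ contribute exactly $\alpha_j$ to $\delta(S)$. The contribution of the other vertices is determined by $S\setminus P_i$ and by two subsets of $Z$: the vertices that occur in $Y_j$, and those that occur in $P_i\setminus Y_j$. So these two subsets determine $a_j-\alpha_j$. The first shrinks and the second grows with $j$. Hence $a_j-\alpha_j=a_{j+1}-\alpha_{j+1}$ for all but at most $2|Z|$ indices $j\in\{0,\dots,n\}$.

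If this equality holds and $j\ge1$, then $m_j\ge1$, and~\eqref{eq:twoways} gives $a_j+m_j=a_{j+1}+m'_j=:b$. Thus $c(a_j,m_j)=g(b)-h(a_j)$. Also $c(a_{j+1},m'_j)\le g(b)-h(a_{j+1})$, where for $m'_j=0$ we use $h\le g$. So the $j$-th summand of~\eqref{eq:difference} is at most $h(a_j)-h(a_{j+1})$. For the remaining $\Oh(1)$ indices, the same bound holds up to $\Oh(1)$, since all arguments are at most $w+1$. As $a_0=a_{n+1}=0$, the whole sum is at most $\Oh(1)$.
\end{proof}

\subsection{Merging the schemes}

Let $\Ll$ consist of $\Omega$ and the extensions $\widehat Y$ of all $Y\in\Kk'_i\setminus\{P_i\}$, for all $i$. By Claim~\ref{cl:extension}, these extensions are distinct, do not cross, and avoid $e_0$. So $\Ll$ is laminar. For $S\in\Ll$, let $M_S$ be the set of vertices $v$ for which $S$ is the smallest member of $\Ll$ containing $\Omega_v$. If $u,v$ are adjacent, then $\Omega_u$ meets $\Omega_v$. Hence the nonempty sets $M_S$, ordered by inclusion of the sets $S$, form a block forest. The union of the descendants of $M_S$ is $\{v:\Omega_v\subseteq S\}$, and $S$ splits $\Omega_u$ for every neighbor $u$ of this set. The induced decomposition therefore shows that
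\begin{equation}\label{eq:merged}
\opt(G)\le\sum_{S\in\Ll}c\big(\delta(S),|M_S|\big).
\end{equation}

Call a vertex \emph{exceptional} if it lies in $Z$, or lies in some $V_i$ and has home $P_i$ in $\Kk'_i$. There are at most $|Z|+r(w+1)=\Oh(1)$ such vertices. Let $v\in V_i$ have home $Y\ne P_i$ in $\Kk'_i$. We claim that $v\in M_{\widehat Y}$. Indeed, any $S\in\Ll$ with $\Omega_v\subseteq S\subseteq\widehat Y$ splits $P_i$. By (a), it is the extension of some $Y'\in\Kk'_i$ with $\Omega_v\subseteq Y'\subseteq Y$, and so $Y'=Y$.

Thus, if the exceptional vertices are left out, the right side of~\eqref{eq:merged} becomes exactly $\sum_i\price(\Kk'_i)$. Putting them back affects $\Oh(1)$ summands, whose arguments are $\Oh(1)$ by Claim~\ref{cl:reroot}. Claims~\ref{cl:scheme} and~\ref{cl:reroot} now give~\eqref{eq:goal}, and the Exchange Lemma is proved.

\section{Proofs of the Width and Conflict Lemmas}\label{sec:support}

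\subsection{Reduced decompositions}

A decomposition is \emph{reduced} if it is induced by a block forest and each set $\cmp(x)$ induces a connected subgraph. In particular, $\adh(x)=N(\cmp(x))$, and the component of a child of $x$ has a neighbor in $\mrg(x)$.

\begin{lem}\label{lem:reduced}
For every decomposition $s$ there is a reduced one whose width is no larger and whose cost is no larger, for all admissible costs at once.
\end{lem}

\begin{proof}
For each node $x$ and each connected component $D$ of $G[\cmp(x)]$ that meets $\mrg(x)$, create the block $D\cap\mrg(x)$. The sets $D$ are distinct and form a laminar family; order the blocks by inclusion of these sets. Adjacent vertices lie in comparable blocks, and the union of the descendants of $D\cap\mrg(x)$ is $D$. So we get a reduced decomposition. Since $N(D)\subseteq\adh(x)$, the bounds follow from the monotonicity and superadditivity of $c$.
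\end{proof}

\subsection{Proof of the Width Lemma}

Let $G$ have treewidth at most $k$, and let $s$ be a decomposition of cost $\opt(G)$.

\head{Case 1: $\Delta$ is unbounded.}
We bound the width of $s$ itself. Let $K$ be a bag of size $b\ge3(k+2)$, and reroot so that its node $r$ is a root. Recall that a \emph{separation} is a pair of sets $(A_1,A_2)$ covering $V(G)$ with no edge between $A_1\setminus A_2$ and $A_2\setminus A_1$, and that its order is $|A_1\cap A_2|$. Since $G$ has treewidth at most $k$, it has a separation of order at most $k+1$ with $|K\setminus A_i|\le2b/3$ for $i=1,2$~\cite[Lemma 7.20]{CFK15}. Distributing $K\cap A_1\cap A_2$, we partition $K$ into sets $K_i\subseteq A_i$ of sizes $n_i\ge b/3$.

Now choose $(A_1,A_2)$ of minimum order $p\le k+1$ subject only to $K_i\subseteq A_i$, and let $X=A_1\cap A_2$. By Menger's theorem, there are $p$ disjoint paths from $K_1$ to $K_2$, each containing exactly one vertex of $X$. For $v\in X$, let $P_v$ be the part of its path from $v$ to $K_2$; it lies in $A_2$. Define a decomposition $s_1$ of $G[A_1]$ on the forest of $s$, with bags
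\[
(\bag(x)\setminus A_2)\ \cup\ \{v\in X: P_v\text{ meets }\bag(x)\}.
\]
Its bag at $r$ contains $X$ and is contained in $K_1\cup X$. At a node $x\ne r$, its margin is $\mrg(x)\setminus A_2$. Its adhesion there has size at most $|\adh(x)|$, because a path $P_v$ that meets $\bag(x)$ ends in $K$, and so meets $\adh(x)\cap A_2$. Define $s_2$ symmetrically, and make its copy of $r$ a child of the copy in $s_1$. This is a decomposition of $G$.

By monotonicity and superadditivity, the two copies of a node $x\ne r$ contribute no more to the local cost of $V(G)$ than $x$ did. So~\eqref{eq:opt} and the optimality of $s$ give $c(0,b)\le c(0,n_1+p)+c(p,n_2)$, that is,
\[
g(b)\le g(n_1+p)+g(n_2+p)-h(p).
\]
The numbers $n_i+p$ lie between $2p+1$ and $b-1$, and their sum is $b+2p$. By~\eqref{eq:chain}, $g$ is convex on the positive integers, so $g(n_1+p)+g(n_2+p)\le g(b-1)+g(2p+1)$. Hence $\Delta(b-1)\le c(p,p+1)\le c(k+1,k+2)$. As $\Delta$ tends to infinity, this bounds $b$.

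\head{Case 2: $\Delta$ is bounded.}
Since $\Delta$ is integer-valued, there are $j\ge1$ and $M$ with $\Delta(a)=M$ for all $a\ge j$. By~\eqref{eq:chain} and~\eqref{eq:expand}, we have $c(a,m)\le Mm$, with equality for $a\ge j$. By Lemma~\ref{lem:reduced}, assume that $s$ is reduced.

Call a node \emph{low} if its adhesion has size less than $j$; in particular, roots are low. The \emph{region} of a low node $x$ consists of the nodes whose nearest low ancestor is $x$. Its \emph{exits} are the low nodes whose parents lie in the region. Let $B$ be the union of the bags of the region. Choose $Y$ with $\adh(x)\subsetneq Y\subseteq\bag(x)$ and $|Y|=\min(j,|\bag(x)|)$. By~\eqref{eq:expand}, the nodes of the region cost in total
\begin{equation}\label{eq:region}
c\big(|\adh(x)|,|Y\setminus\adh(x)|\big)+M\cdot|B\setminus Y| .
\end{equation}
Take a decomposition of $G$ of width at most $k$ whose forest is a tree. For each exit $y$, replace every occurrence of a vertex of $\cmp(y)$ by the whole set $\adh(y)$. Delete the remaining vertices outside $B$, add $Y$ to all bags, and put a new root with bag $Y$ on top. Since $\cmp(y)$ is connected and $\adh(y)=N(\cmp(y))$, the occurrences of each vertex still form a subtree. We obtain a decomposition of $G[B]$ with bags of size at most $(k+2)j$, in which the adhesion of every exit lies in a bag.

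Substitute it for the region, attaching each exit below such a bag. The new nodes contribute at most~\eqref{eq:region} to the local cost of $V(G)$. Doing this for all regions and deleting the nodes with empty margins, we get a decomposition of cost $\opt(G)$ and width less than $(k+2)j$. This proves the Width Lemma.

\subsection{Proof of the Conflict Lemma}

Fix a linear order on $V(G)$, and let the leader of a block be its least vertex. Among the decompositions whose width is at most that of $s_0$, consider those that minimize the cost and, subject to that, the \emph{auxiliary cost} $\sum_x3^{|\bag(x)|}$. The auxiliary cost is admissible, so by Lemma~\ref{lem:reduced} some of them are reduced. Among these, choose $s$ of minimum \emph{stretch}. The stretch is the sum, over all edges of the forest of $s$, of the distance in $t$ between the homes of the two leaders. We show that every node of $t$ lies in boundedly many stains of $s$. Operators without a subscript refer to $s$.

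\begin{clm}\label{cl:tight}
Let $x$ be a node of $s$. Then $\bag(x)$ is not contained in the bag of a child. Any two distinct nonadjacent vertices of $\bag(x)$ lie together in $\adh(x)$ or in the adhesion of a child of $x$.
\end{clm}

\begin{proof}
Let $b=|\bag(x)|$. If the first statement fails, merge $x$ with that child. The cost changes by $h(b)-g(b)\le0$. If the second fails for $u,v$, split $x$ into two adjacent nodes with bags $\bag(x)\setminus\{u\}$ and $\bag(x)\setminus\{v\}$. Attach each neighbor of $x$ to one that contains the corresponding adhesion. The cost changes by $2g(b-1)-h(b-2)-g(b)\le0$. In both cases the width does not increase and the auxiliary cost decreases, a contradiction.
\end{proof}

Fix a node $z$ of $t$, and let $X=\adh_t(z)$. Call the vertices of $\cmp_t(z)$ \emph{red}, and those outside $\cmp_t(z)\cup X$ \emph{blue}. No edge joins a red and a blue vertex. A node $x$ of $s$ is \emph{active} if $\cmp(x)$ meets $X$. Its \emph{trace} is the pair $(\cmp(x)\cap X,\ N[\cmp(x)]\cap X)$, and there are at most $3^{k+1}$ traces. Active nodes with the same trace are comparable, and traces grow towards the root. So the active nodes with a given trace form a path $x_1,\dots,x_n$, where $x_{i+1}$ is a child of $x_i$. Fix such a path. For $i<n$, let $L_i=\cmp(x_i)\setminus\cmp(x_{i+1})$; this set avoids $X$.

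\begin{clm}\label{cl:mono}
Each $L_i$ is entirely red or entirely blue.
\end{clm}

\begin{proof}
Let $y\ne x_{i+1}$ be a child of $x_i$. Its component is connected and avoids $X$, so it is monochromatic. Its adhesion has no vertex of the opposite color, and it meets $\mrg(x_i)$. Hence it suffices to show that $\mrg(x_i)$ is monochromatic. By Claim~\ref{cl:tight}, there is $u\in\bag(x_i)\setminus\adh(x_{i+1})$. Equality of the traces gives $\bag(x_i)\cap X=\adh(x_{i+1})\cap X$, so $u\notin X$. A vertex $v\in\mrg(x_i)$ of the color opposite to $u$ would be nonadjacent to $u$. Neither $\adh(x_i)$ nor the adhesion of a child could contain both, contrary to Claim~\ref{cl:tight}.
\end{proof}

\begin{clm}\label{cl:changes}
The color changes at most $2w+2$ times in the sequence $L_1,\dots,L_{n-1}$.
\end{clm}

\begin{proof}
List the numbers $|\adh(x_i)|\in\{0,\dots,w\}$ for those $i$ at which $L_{i-1}$ and $L_i$ have different colors. We show that no three consecutive such indices $\alpha<\beta<\gamma$ satisfy
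\begin{equation}\label{eq:peak}
|\adh(x_\alpha)|\le|\adh(x_\beta)|\ge|\adh(x_\gamma)| .
\end{equation}
The list then consists of a strictly decreasing sequence followed by a strictly increasing one, which proves the claim.

Suppose~\eqref{eq:peak} holds. Let $A=L_\alpha\cup\dots\cup L_{\beta-1}$, $B=L_\beta\cup\dots\cup L_{\gamma-1}$ and $D=\cmp(x_\gamma)$. The sets $A$ and $B$ are monochromatic, of opposite colors. By equality of the traces, $N[A]\setminus N[D]$ and $N[B]\setminus N[D]$ avoid $X$. So they have opposite colors too, and are disjoint. Writing $\rho(Y)=|N[Y]\setminus N[D]|-|Y|$, we get
\[
|N(D\cup A'\cup B')|=|N(D)|+\rho(A')+\rho(B')\qquad\text{for all }A'\subseteq A,\ B'\subseteq B .
\]
In particular,~\eqref{eq:peak} says that $\rho(A)\le0\le\rho(B)$.

Swap the two segments in the block forest: make $x_\beta$ a child of $x_{\alpha-1}$, make $x_\alpha$ a child of $x_{\gamma-1}$, and make $x_\gamma$ a child of $x_{\beta-1}$. Two blocks can cease to be comparable only if one lies in $A$ and the other in $B$, so the result is a block forest. The components change as follows, and all others stay the same.
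\begin{itemize}
\item For $\alpha\le i<\beta$, the component $D\cup A'\cup B$ of $x_i$ becomes $D\cup A'$. This set is connected, because $D$ is connected and $A'$ has no neighbor in $B$. The size of the adhesion changes by $-\rho(B)\le0$.
\item For $\beta\le i<\gamma$, the component $D\cup B'$ of $x_i$ becomes $D\cup A\cup B'$. This set is connected, because $D\cup A$ and $D\cup B'$ are. The size of the adhesion changes by $\rho(A)\le0$.
\end{itemize}
So the new decomposition is reduced, and its width, cost and auxiliary cost are no larger.

Each of the three removed edges joins a red leader to a blue one, so the corresponding path in $t$ passes through $z$. Their total contribution to the stretch is thus the sum of the distances from the six endpoints to $z$. The three new edges pair up the same six endpoints. One of them joins two blue leaders, and its path avoids $z$. By the triangle inequality the stretch strictly decreases, a contradiction.
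\end{proof}

Call a node $x$ of $s$ \emph{$z$-mixed} if $Q_x$ contains both a red and a blue vertex. Such a node is active, since $\cmp(x)$ is connected. On a path as above, $Q_{x_i}\subseteq L_i\cup L_{i+1}$ for $i\le n-2$. By Claims~\ref{cl:mono} and~\ref{cl:changes}, for every $z$ there are at most $3^{k+1}(2w+4)$ nodes that are $z$-mixed.

We now count the stains containing a given node $z$ of $t$. Every vertex lies in at most two sets $Q_x$, so at most $2(k+1)$ of these sets meet $\bag_t(z)$. Let $x$ be any other node whose stain contains $z$. Then $\phi(Q_x)$ meets two components of $t-z$, so $x$ is $z'$-mixed for some child $z'$ of $z$. It remains to bound the number of children $z'$ that arise in this way.

First, there is a node $y$ of $s$ such that $\mrg(y)$ meets $\cmp_t(z')$ and $\cmp(y)$ meets $\bag_t(z)$. If $\mrg(x)$ meets $\cmp_t(z')$, take $y=x$. Otherwise, take a child $y$ of $x$ whose leader is in $\cmp_t(z')$. Its component is connected and has a neighbor in $\mrg(x)$, which lies outside $\cmp_t(z')\cup\bag_t(z)$. So this component meets $\bag_t(z)$.

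Next, follow a path in $G[\cmp(y)]$ from a vertex $u\in\mrg(y)\cap\cmp_t(z')$ until it first reaches a vertex $v\in\bag_t(z)$. All its vertices before $v$ lie in $\cmp_t(z')$. Let $y'$ be the home of $v$ in $s$. If $y'=y$, then $u\in\bag(y')$. Otherwise $u\notin\cmp(y')$, so the path meets $\adh(y')$ before $v$. In both cases, $\cmp_t(z')$ meets the bag of the home in $s$ of some vertex of $\bag_t(z)$. These bags have at most $(k+1)(w+1)$ vertices in total, and the sets $\cmp_t(z')$ are disjoint. So at most $(k+1)(w+1)$ children $z'$ arise, and the Conflict Lemma holds with
\[
d=2(k+1)+(k+1)(w+1)\cdot3^{k+1}(2w+4).
\]

\section{Conclusions}\label{sec:conclusions}

On graphs of bounded treewidth, minimum-cost tree decompositions can be constructed and recognized in \mso{} for every admissible cost, and among proper costs admissibility is necessary. The step from having some optimal output to having only optimal outputs is made by the Exchange Lemma. Theorem~\ref{thm:order} shows that this step can fail for a closely related objective.

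We leave three questions open. First, our costs are integer-valued, which covers rational costs with a common denominator. Integrality is used in the Selection Lemma and in the second case of the Width Lemma, and we do not know whether Theorem~\ref{thm:main} holds for arbitrary real values. Second, Theorem~\ref{thm:necessary} says nothing about costs that are neither admissible nor proper. Third, the uncrossing in Claim~\ref{cl:extension} uses only the symmetry and submodularity of $\delta$. It would be interesting to know whether it leads to similar results for additive costs of carving or rank decompositions.

\end{document}
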